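\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lseg}{\mathsf{lseg}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\fn}[1]{\mathit{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\NEXP}{\textsf{NEXPTIME}}
\newcommand{\coNEXP}{\textsf{coNEXPTIME}}
\newcommand{\head}[1]{\paragraph{\bfseries #1}}

\title{Quantified Entailments in\\ Separation Logic Modulo Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Entailments between symbolic heaps with list segments are decidable modulo any decidable theory, as long as the consequent does not quantify over heap locations. We determine exactly when this restriction can be lifted. Call two locations twins for a theory constraint if exchanging them preserves the constraint. Entailments with existentially quantified, disjunctive consequents are decidable if, and only if, their heap-free instances are decidable and each constraint on the quantified variables has a bounded number of twin classes. For a theory in \NP, finitely many constraints, and quantifiers anchored in the heap, the problem is $\Pi_2^P$-complete, \coNEXP-complete or undecidable, and the twin classes tell which. The same decidability boundary holds for the bounded-treewidth fragment of user-defined inductive predicates.
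\end{abstract}

\section{Introduction}

Verifiers based on separation logic reduce the correctness of a program to entailments that mix heap shapes with arithmetic and other theories. Navarro P\'erez and Rybalchenko~\cite{NR} showed how to decide
$\Pi\land\Sigma\to\Pi'\land\Sigma'$,
where $\Pi,\Pi'$ are formulas of any decidable theory and $\Sigma,\Sigma'$ are spatial conjunctions of pointers and list segments.

In such an entailment, every location that the consequent mentions has a name. Specifications, however, often assert that \emph{some} cell of a list has a property, and this takes an existential quantifier. Quantifiers are well understood when the only theory is equality, and they are known to cause undecidability in several richer settings. To our knowledge, no criterion was available that says which theories can be combined with them.

In this paper we give such a criterion for entailments of the form
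\begin{equation}\label{eq:ent}
\Pi\land\Sigma\;\to\;\bigvee_i\exists\bar y_i.\;\Pi_i\land\Sigma_i\;.
\end{equation}
The theory is arbitrary, and so are the pure formulas that contain no quantified variable. The quantified variables may be subjected to constraints from a set $\Phi$. The \emph{index} of a constraint bounds the number of classes of locations that it can tell apart. For instance, every constraint on a single quantified variable has index at most two, whereas $y<y'$ has infinite index.

For constraints of finite index, a long list in a counter-model can be shortened without disturbing the theory, and this leads to a decision procedure. From any constraint of infinite index, whatever its arity, Ramsey's theorem extracts enough structure to write a Turing machine computation into a single list.

In summary, we prove the following.
\begin{itemize}
\item Entailments~\eqref{eq:ent} are decidable exactly when the heap-free ones are decidable and all constraints in $\Phi$ have finite index (Theorem~\ref{thm:dec}). If the quantifiers are anchored in the heap, the solver assumed in~\cite{NR} suffices. The decidability theorem of~\cite{NR} is the case of one disjunct and no quantifier.
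\item For theories in \NP\ and finite $\Phi$, the anchored problem has one of three complexities, each with a matching lower bound (Theorem~\ref{thm:tri}).
\item Finite index is also the exact boundary for the inductive definitions of Iosif, Rogalewicz and \v Sim\'a\v cek~\cite{IRS} (Theorem~\ref{thm:ind}).
\end{itemize}

Section~\ref{sec:ill} works through an example and Section~\ref{sec:pre} fixes the definitions. Section~\ref{sec:proc} describes the procedure and states the theorems. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:con} concludes.

\head{Related work}
The list fragment, and the idea of collapsing long segments, are due to Berdine, Calcagno and O'Hearn~\cite{BCO}. After~\cite{NR}, the quantifier-free case was extended to richer Boolean structure by Piskac, Wies and Zufferey~\cite{PWZ} and by Dac\'ik et al.~\cite{DRVZ}. Kimura and Tatsuta~\cite{KT} combine lists with arrays and Presburger arithmetic. They exclude quantified consequents for lists, because their collapsing argument fails for them. Our results show that this exclusion cannot simply be removed, and say how far it can be relaxed.

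With equality as the only theory, Antonopoulos et al.~\cite{AGHKO} proved that quantified entailment is $\Pi_2^P$-complete, the upper bound holding also with lists. This corresponds to the lowest of our three levels. Brotherston and Kanovich~\cite{BK} treat quantifiers with pointer arithmetic but without lists.

The closest negative result is that of Echenim and Peltier~\cite{EP}. They show that the fragment of~\cite{IRS} becomes undecidable under a sufficient condition on a binary theory predicate, met by successor and by order. Their proof uses purpose-built inductive rules over cells with six fields. Our condition is necessary and sufficient, covers all arities, and yields undecidability for plain list segments. Reynolds, Iosif and Serban~\cite{RIS} prove undecidability for the $\exists^*\forall^*$ fragment of full separation logic with linear arithmetic. Bansal, Brochenin and Lozes~\cite{BBL} prove it for first-order separation logic with ordered data. That paper and \textsc{Strand}~\cite{MPQ} regain decidability by limiting how data may be compared. Our classification is by the constraints alone, which may be applied to any quantified variables.

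Several ingredients are borrowed. Relations with finitely many twin classes are the monadically definable sets of Braunfeld and Laskowski~\cite{BL}, and are close to the monadically decomposable relations of Veanes et al.~\cite{VBNB}. Extracting a matching or a half graph from many non-twins is a standard use of Ramsey's theorem~\cite{DOOV,BL}. Keeping two positions of a word in step by comparing values is familiar from data words~\cite{NSV} and is also used in~\cite{EP}. For inductive predicates we use the argument of Valk and Jantzen~\cite{VJ} on upward closed sets.

\section{Illustration}\label{sec:ill}

A list that starts at or below a threshold $t$ and ends above it must contain a pointer that crosses the threshold:
\begin{multline*}
a\le t<b\land\lseg(a,b)\\
\to\;\exists x,y.\;x\le t\land t<y\land\lseg(a,x)*\nxt(x,y)*\lseg(y,b)\;.
\end{multline*}
The variables $x,y$ can inspect any two consecutive cells, but the pure part learns only the \emph{colour} of each: low or high.

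Suppose that a counter-model has more than ten cells after $a$. There are only eight colourings of three cells, so two stretches of three consecutive cells are coloured alike. Delete the cells from the start of the first stretch up to, but excluding, the start of the second. Colours that are adjacent in the new list were already adjacent in the old one, so we still have a counter-model.

It therefore suffices to examine lists $z_0\mapsto\dots\mapsto z_n$ with $n\le 11$. For each $n$ we ask the solver for distinct $z_0,\dots,z_n$ such that
\[
a\le t<b\;\land\;z_0=a\;\land\;z_n=b\;\land\;\bigwedge_{i<n}\lnot(z_i\le t\land t<z_{i+1})\;.
\]
There are none, so the entailment is valid.

Now let the pure part of the consequent be $\lnot\fn{step}(x,y)$, where $\fn{step}$ is the transition relation of a two-counter machine with $Q$ states. If state $q$ with counters $i,j$ is coded by $q+Q\cdot2^i3^j$, then $\fn{step}$ is a quantifier-free formula of linear arithmetic with divisibility by constants. Let the antecedent fix $a$ and $b$ to be the initial and the halting configuration. A counter-model is then precisely a halting run. So two quantified variables can already cause undecidability. We shall see that this is no peculiarity of arithmetic: it happens, with enough variables, whenever finitely many colours do not suffice.

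\section{Preliminaries}\label{sec:pre}

\head{Theories}
We fix a many-sorted first-order theory with a sort of \emph{locations}. A \emph{stack} $s$ is a model of the theory, which also interprets any uninterpreted symbols, together with a valuation of the variables. Its set $L_s$ of locations is assumed infinite; in~\cite{NR} it is the set of integers.

We also fix a decidable set of \emph{pure formulas}, typically the quantifier-free ones. It contains the equalities between location terms, and it is closed under Boolean connectives and under substitution of terms for variables. The theory is \emph{decidable}, or \emph{in} \NP, if satisfiability of pure formulas is.

\head{Syntax of entailments}
A \emph{spatial conjunction} is a $*$-conjunction of atoms $\emp$, $\nxt(x,y)$ and $\lseg(x,y)$. The variables $\bar y_i$ in~\eqref{eq:ent} are called \emph{bound} and range over locations. A term or formula is \emph{free} if it contains no bound variable.

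A \emph{constraint} is a pure formula $\varphi(x_1,\dots,x_r;\bar p)$ whose variables are divided into \emph{places} $\bar x$, of location sort, and \emph{parameters} $\bar p$, of any sort. An \emph{instance} of it has bound variables or free terms in its places, and free terms as its parameters.

Given a set $\Phi$ of constraints, a \emph{$\Phi$-entailment} is a formula $E$ of the form~\eqref{eq:ent} in which:
\begin{itemize}
\item $\Pi$ is a pure formula, and $\Sigma$ and the $\Sigma_i$ are spatial conjunctions whose arguments are bound variables or free terms;
\item each $\Pi_i$ is a Boolean combination of free pure formulas, of equalities whose sides are bound variables or free terms, and of instances of constraints in $\Phi$, given as such.
\end{itemize}
A compound argument such as $y+1$ is expressed by a further bound variable and a constraint. The \emph{named terms} of $E$ are the free terms that occur as arguments of spatial atoms, as sides of these equalities, or in places of instances. We write $n_E$ for their number, and $k$ for the maximal length of a tuple $\bar y_i$.

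We call $E$ \emph{heap-free} if all its spatial conjunctions are $\emp$. We call it \emph{anchored} if, in the undirected graph whose edges are the atoms of $\Sigma_i$, each variable of $\bar y_i$ is connected to a free term or to an argument of a $\nxt$ atom. This excludes formulas such as $\exists y.\,\varphi(y)\land\emp$, whose quantifier belongs to the theory.

\head{Semantics of entailments}
A \emph{heap} is a finite partial function $h\colon L_s\rightharpoonup L_s$. The elements of $\dom h$ are its \emph{cells}. Pure formulas do not depend on the heap, and
\begin{align*}
s,h&\models\emp &&\text{if } h=\emptyset,\\
s,h&\models\nxt(x,y) &&\text{if } h=\{s(x)\mapsto s(y)\},\\
s,h&\models\lseg(x,y) &&\text{if } h=\{v_0\mapsto v_1,\dots,v_{n-1}\mapsto v_n\}\text{ for some } n\ge0\\
&&&\text{and distinct } v_0,\dots,v_n\text{ with } v_0=s(x),\ v_n=s(y).
\end{align*}
A spatial conjunction holds if $h$ splits into parts with disjoint domains that satisfy its atoms. These parts are the \emph{footprints} of the atoms. A \emph{counter-model} of $E$ is a pair $(s,h)$ that satisfies the antecedent but not the consequent, and $E$ is \emph{valid} if it has none.

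\section{Decision procedure and classification}\label{sec:proc}

\head{Twins}
In a stack $s$, a constraint $\varphi$ with $r$ places defines a relation $\varphi^s\subseteq L_s^r$. Two elements are \emph{twins} for a relation if they are equal or their transposition maps the relation to itself. This is an equivalence relation, because $(a\;c)=(a\;b)(b\;c)(a\;b)$.

The \emph{index} of $\varphi$ is the supremum, over all stacks, of the number of twin classes of $\varphi^s$. We call $\varphi$ \emph{thin} if there is a number $d$ such that, in every stack, one twin class contains all but at most $d$ locations. A thin constraint has finite index. Here are examples over the integers, where the uninterpreted function $\fn{data}$ models a data field:
\[
\begin{array}{l@{\qquad}l}
\text{thin} & x=p+1\\
\text{finite index, not thin} & x\le p,\quad x\equiv x'\ (\mathrm{mod}\ 8),\quad \fn{data}(x)>p\\
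\text{infinite index} & x<x',\quad x'=x+1,\quad \fn{data}(x)=\fn{data}(x')
\end{array}
\]
A constraint with one place has index at most two, however complicated it is.

\head{Small counter-models}
Given $E$ and $s$, each instance in $E$ determines a relation on $L_s$, obtained by evaluating its parameters in $s$ and leaving all its places open. Two locations have the same \emph{colour} if they are twins for all these relations. The number of colours is at most the product of the indices of the instances.

\begin{theorem}\label{thm:small}
Let $(s,h)$ be a counter-model of $E$. Let $P$ be a finite set of locations that contains the values of the named terms, and suppose that the locations outside $P$ have at most $c$ colours. Then $E$ has a counter-model $(s,h')$ with at most $|P|\,(c^{k+1}+k+1)$ cells.
\end{theorem}

\head{Shapes and queries}
A \emph{shape} $G=(W,\nu,g)$ consists of a finite set $W$, a map $\nu$ from the named terms to $W$, and a heap $g$ on $W$ that satisfies $\Sigma$ under $\nu$, with $W=\dom g\cup\ran\nu$. Take a fresh variable $z_u$ for each $u\in W$, and put
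\[
\fn{real}(G)=\bigwedge_{u\ne v}z_u\ne z_v\;\land\bigwedge_{t\text{ named}}t=z_{\nu(t)}\;.
\]
A stack satisfying $\fn{real}(G)$ turns $g$ into the heap $\{s(z_u)\mapsto s(z_{g(u)})\}$. Whether this heap satisfies $\Sigma_i$ depends only on the equalities among $\bar y_i$ and the $z_u$. So it is expressed by a computable Boolean combination $\chi_i$ of such equalities. Let $\fn{query}(E,G)$ be the heap-free $\Phi$-entailment
\[
\Pi\land\fn{real}(G)\land\emp\;\to\;\bigvee_i\exists\bar y_i.\;\Pi_i\land\chi_i\land\emp\;.
\]
For anchored $E$ we shall see that the query is invalid exactly when the following pure formula is satisfiable:
\[
\fn{cex}(E,G)=\Pi\land\fn{real}(G)\land\bigwedge_i\bigwedge_\eta\lnot\Pi_i[\,y:=z_{\eta(y)}\,]\;.
\]
Here $\eta$ ranges over the maps from $\bar y_i$ to $W$ such that $g$ satisfies $\Sigma_i$ under $\nu$ and $\eta$. Figure~\ref{fig:decide} assembles these parts.

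\begin{figure}[t]
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\textbf{function} $\fn{decide}(E)$\\
\> $c:={}$the product of the indices of the instances in $E$\\
\> \textbf{for each} shape $G$ with at most $n_E\,(c^{k+1}+k+1)$ cells \textbf{do}\\
\>\> \textbf{if} $\fn{query}(E,G)$ is invalid \textbf{then return} \textsf{invalid}\\
\> \textbf{return} \textsf{valid}
\end{tabbing}
\caption{Checker for quantified entailments}\label{fig:decide}
\end{figure}

\begin{theorem}\label{thm:dec}
For every theory and every set $\Phi$ of constraints:
\begin{enumerate}
\item validity of $\Phi$-entailments is decidable if, and only if, it is decidable for the heap-free ones and every constraint in $\Phi$ has finite index;
\item validity of anchored $\Phi$-entailments is decidable if, and only if, the theory is decidable and every constraint in $\Phi$ has finite index.
\end{enumerate}
In the decidable cases, $\fn{decide}$ is a decision procedure.
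\end{theorem}

In particular, modulo any decidable theory, anchored entailments are decidable when each atomic formula of the $\Pi_i$, other than equalities between bound variables, mentions at most one bound variable.

\begin{theorem}\label{thm:tri}
Let the theory be in \NP\ and let $\Phi$ be finite. Validity of anchored $\Phi$-entailments is
\begin{enumerate}
\item $\Pi_2^P$-complete, if all constraints in $\Phi$ are thin;
\item \coNEXP-complete, if all have finite index and some is not thin;
\item complete for the co-recursively enumerable sets, otherwise.
\end{enumerate}
The lower bounds hold for every theory, with a single disjunct in the consequent. In cases~2 and~3 they need only one list segment in the antecedent.
\end{theorem}

Thus allowing quantified addresses to be compared with a threshold already raises the complexity from $\Pi_2^P$ to \coNEXP. This cost is due to the number of quantifiers. Indeed, $n$ threshold comparisons produce at most $n+1$ colours. For fixed $k$, the relevant shapes and the formulas $\fn{cex}(E,G)$ then have polynomial size, so the problem is in \textsf{coNP}.

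\head{Inductive predicates}
Now let cells have $\kappa\ge1$ fields. Replace $\nxt$ by points-to atoms $x\mapsto(v_1,\dots,v_\kappa)$, and $\lseg$ by predicates whose rules are part of the input:
\[
q(x_1,\dots,x_n)\;\Leftarrow\;\exists\bar u.\;\pi\land x_1\mapsto(v_1,\dots,v_\kappa)*q_1(\bar w_1)*\dots*q_l(\bar w_l)\;.
\]
Here $\pi$ is a conjunction of possibly negated equalities and instances of constraints in $\Phi$. The parameters of the instances are free terms, the same in all unfoldings, and all other arguments are among $\bar x,\bar u$. Each $\bar w_j$ starts with one of $v_1,\dots,v_\kappa$. A formula holds if one of its complete unfoldings does.

A formula is \emph{established} if, in each complete unfolding, every quantified variable is linked to the address of a points-to atom by a possibly empty chain of equalities. An \emph{inductive $\Phi$-entailment} has the form~\eqref{eq:ent}, where all predicate atoms and all disjuncts are established. Each $\Pi_i$ is a conjunction of free pure formulas and of possibly negated equalities and instances. These are the progress, connectivity and establishment conditions of~\cite{IRS}, with constraints added.

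\begin{theorem}\label{thm:ind}
Validity of inductive $\Phi$-entailments is decidable if, and only if, the theory is decidable and every constraint in $\Phi$ has finite index.
\end{theorem}

\section{Proofs of correctness}\label{sec:upper}

This section proves Theorem~\ref{thm:small} and the upper bounds in Theorems~\ref{thm:dec}--\ref{thm:ind}.

\head{Small counter-models}
A colour-preserving permutation $\rho$ of $L_s$ that moves finitely many locations is a product of transpositions of twins. It therefore preserves the relation of every instance. If $\rho$ also fixes the values of the named terms, then
\begin{equation}\label{eq:perm}
s[\bar y_i:=\bar v],h\models\Pi_i\land\Sigma_i
\quad\text{implies}\quad
s[\bar y_i:=\rho(\bar v)],\rho(h)\models\Pi_i\land\Sigma_i\;,
\end{equation}
where $\rho(h)=\{\rho(u)\mapsto\rho(h(u))\mid u\in\dom h\}$.

\begin{proof}[of Theorem~\ref{thm:small}]
Choose $h$ with as few cells as possible such that $(s,h)$ is a counter-model. Every cell outside $P$ lies in the footprint of a list segment of $\Sigma$, and is not its first cell. So these cells form \emph{chains}: maximal runs $u_1,\dots,u_n$ of consecutive cells outside $P$ within one footprint. Each chain is preceded by its own cell $u_0\in P$. It suffices to show that $n\le c^{k+1}+k$ for every chain.

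Suppose otherwise. Then there are $1\le i<j\le n-k$ such that $u_{i+e}$ and $u_{j+e}$ have the same colour for all $0\le e\le k$. Obtain $h'$ by deleting $u_i,\dots,u_{j-1}$ and redirecting $u_{i-1}$ to $u_j$. Then $s,h'\models\Pi\land\Sigma$. By minimality,
\[
s[\bar y_l:=\bar v],h'\models\Pi_l\land\Sigma_l\qquad\text{for some } l\text{ and }\bar v .
\]
Since $\bar v$ has at most $k$ entries, some $u_{j+e}$ with $0\le e\le k$ is not among them.

Map $u_{j+f}$ to $u_{i+f}$ for $0\le f<e$, and fix $u_1,\dots,u_{i-1}$ and $u_{j+e},\dots,u_n$. This map is injective and preserves colours. Hence it extends to a colour-preserving permutation $\rho$ of $\{u_1,\dots,u_n\}$, which we extend by the identity elsewhere. By~\eqref{eq:perm}, the stack $s'=s[\bar y_l:=\rho(\bar v)]$ and the heap $\rho(h')$ satisfy $\Pi_l\land\Sigma_l$.

The heap $\rho(h')$ is $h$ with the cells $u_{i+e},\dots,u_{j+e-1}$ deleted and with $u_{i+e-1}$ redirected to $u_{j+e}$. The location $u_{j+e}=\rho(u_{j+e})$ lies neither in $P$ nor in $\rho(\bar v)$, so it is not the value of an argument of $\Sigma_l$. The atom of $\Sigma_l$ whose footprint contains $u_{i+e-1}$ is therefore a list segment, not a $\nxt$ atom.

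The deleted cells occur nowhere in $\rho(h')$, so in particular none of them is the end point of that segment. Reinserting them after $u_{i+e-1}$ gives another model of the segment. Thus $s',h\models\Pi_l\land\Sigma_l$, a contradiction.\qed
\end{proof}

\head{The procedure}
We first note that a finite index can be computed.

\begin{proposition}\label{prop:index}
If the theory is decidable, the index of a constraint of finite index is computable.
\end{proposition}
\begin{proof}
Two locations $x,x'$ are not twins if, and only if, there are tuples $\bar z,\bar z'$ on which $\varphi$ disagrees and such that $\bar z'$ arises from $\bar z$ by exchanging $x$ and $x'$. The latter condition is a Boolean combination of equalities. So the existence of a stack with $n$ pairwise non-twins is a satisfiability question for a pure formula. Ask it for $n=2,3,\dots$ until the answer is negative.\qed
\end{proof}

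\begin{proof}[of Theorem~\ref{thm:dec}, sufficiency]
In both parts the theory is decidable, since $\Pi$ is unsatisfiable exactly when $\Pi\land\emp\to\bot\land\emp$ is valid. So $c$ is computable by Proposition~\ref{prop:index}. Up to isomorphism there are finitely many shapes of a given size.

Every model of $\Sigma$ arises from a shape with the same number of cells, by giving suitable values to the $z_u$. By construction, $\fn{query}(E,G)$ is invalid exactly when $E$ has a counter-model arising from $G$. Theorem~\ref{thm:small}, with $P$ the set of values of the named terms, now shows that $\fn{decide}$ is correct. This proves part~1.

For part~2, suppose that $\Sigma_i$ holds in a heap $h$. Each of its $\nxt$ atoms and non-empty segments has both arguments in $\dom h\cup\ran h$. Each empty segment has equal arguments. By following paths in the graph of $\Sigma_i$, we see that an anchored variable has its value in $\dom h\cup\ran h$ or among the values of the named terms. For a heap arising from $G$, these are the values of the $z_u$. So $\fn{query}(E,G)$ is invalid exactly when $\fn{cex}(E,G)$ is satisfiable.\qed
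\end{proof}

\begin{proof}[of Theorem~\ref{thm:tri}, upper bounds]
In case~3, invalidity is recursively enumerable: test $\fn{cex}(E,G)$ for all shapes $G$.

In case~2, let $I$ be the largest index in $\Phi$. Then $c\le I^{|E|}$, so the shapes in Figure~\ref{fig:decide} have size exponential in a polynomial of $|E|$. So does $\fn{cex}(E,G)$, since there are at most $|W|^k$ maps $\eta$ per disjunct. Guessing $G$ and running the \NP\ procedure for the theory puts invalidity in \NEXP.

In case~1, let $d$ witness thinness for all of $\Phi$. Given a counter-model, let $P$ contain the values of the named terms and, for each instance, the at most $d$ locations outside its large twin class. All locations outside $P$ have one colour. By Theorem~\ref{thm:small} there is a counter-model with at most $(n_E+d|E|)(k+2)$ cells.

Guess its shape. Also guess a truth value for each free pure formula from which the $\Pi_i$ are built, and for each instance with its places filled by variables $z_u$ in every possible way. There are polynomially many such formulas, as $\Phi$ is finite. Check in \NP\ that the guesses are consistent with $\Pi\land\fn{real}(G)$. Then check universally that no $i$ and $\eta$ make both $\Pi_i$ and $\Sigma_i$ true. Each such check takes polynomial time, because footprints are found by following pointers. So invalidity is in $\Sigma_2^P$.\qed
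\end{proof}

\head{Inductive predicates}
We use the following theorem as a black box. It is due to~\cite{IRS}; see~\cite{EIP} for the version with disjunctive consequents.

\begin{quote}
Over a countably infinite set of locations, validity of inductive entailments is decidable if all terms are variables and all pure parts are conjunctions of equalities and disequalities.
\end{quote}

\begin{proof}[of Theorem~\ref{thm:ind}, sufficiency]
Let $c$ be the product of the indices of the instances in $E$ and in its rules. In each stack, number the colours within $\{1,\dots,c\}$. The truth value of an instance depends only on the colours of the locations in its places and on the equalities among them. A \emph{scheme} $\sigma$ records:
\begin{itemize}
\item such a truth table for every instance;
\item the colours of the named terms and the equalities among them;
\item the truth values of the free pure formulas in the $\Pi_i$.
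\end{itemize}
There are finitely many schemes, and every stack is described by one.

A \emph{coloured heap} for $\sigma$ is a heap over abstract locations, with values for the named terms, in which each location that occurs is a cell or named, and has a colour. The equalities and colours of the named terms must agree with $\sigma$. Quantified variables of established formulas denote cells. Hence $\sigma$ determines whether a coloured heap satisfies $\Sigma$ and whether it satisfies the consequent. It is \emph{refuting} if it satisfies the former but not the latter.

The \emph{weight} of a coloured heap is the vector that counts its unnamed cells of each colour. For $\bar n\in(\mathbb N\cup\{\omega\})^c$, let $Q_\sigma(\bar n)$ state that some refuting heap has weight at most $\bar n$.

\smallskip
\emph{Step 1: $Q_\sigma(\bar n)$ is decidable.}
We construct entailments that use equality only. Replace the named terms by variables, and take further variables $d_1,\dots,d_c$. In the antecedent, impose the equalities and disequalities of $\sigma$ on the former, and require the latter to be distinct. Pass all these variables to every predicate as extra arguments. Give each cell one more field, to hold $d_\gamma$ when the cell has colour $\gamma$.

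Make a copy of each predicate for each colouring of its original arguments. Make a copy of each rule for each colouring of its variables and each complete pattern of equalities among these variables and the named ones. Keep only the copies in which equal variables have equal colours, the named variables are coloured as in $\sigma$, and $\pi$ is true according to $\sigma$. In each copy:
\begin{itemize}
\item replace $\pi$ by the pattern, written as equalities and disequalities;
\item store the colour of $x_1$ in the new field;
\item call the copies of the $q_j$ that match the colouring.
\end{itemize}
Treat $\Sigma$ and the disjuncts of the consequent in the same way. The pattern contains the equalities of $\pi$, so establishment is preserved. So are the other conditions on rules.

In a complete unfolding, each quantified variable is linked to an address by equalities between variables of equal colour. So in any model, the colour chosen for the variable is the one stored in the cell it denotes. The patterns also force each named cell to store its colour from $\sigma$. Consequently, the models of the new antecedent are exactly the encodings of the coloured heaps that satisfy $\Sigma$. Such an encoding satisfies the new consequent exactly when the coloured heap satisfies the old one.

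Finally, let the copies used in the antecedent also record, for each finite $n_\gamma$, how many unnamed cells of colour $\gamma$ their unfoldings allocate. Allow only values up to $n_\gamma$, also for the totals over $\Sigma$. A rule can maintain these counts, because its pattern says whether $x_1$ is named. The antecedent becomes a finite disjunction, and $Q_\sigma(\bar n)$ holds exactly when one of the resulting entailments is invalid. The cited theorem decides this.

\smallskip
\emph{Step 2: a bound on counter-models.}
Search for $N\ge1$ such that, for all $\sigma$ and all $\bar n\in\{0,\dots,N-1,\omega\}^c$,
\[
Q_\sigma(\bar n)\quad\text{implies}\quad Q_\sigma(\min(\bar n,N))\;,
\]
with the minimum taken in each component. Step~1 lets us test any given $N$. The search terminates: by Dickson's lemma the refuting heaps for each $\sigma$ have finitely many minimal weights, and any $N$ that bounds their entries passes the test.

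Let $(s,h)$ be a counter-model with scheme $\sigma$. By establishment, $h$ is a coloured heap, and it is refuting. Let $\bar n$ be its weight. Replacing the entries $\ge N$ of $\bar n$ by $\omega$ and using the choice of $N$, we obtain a refuting heap of weight at most $\min(\bar n,N)$. Map its named locations to their values in $s$, and its unnamed cells injectively to unnamed cells of $h$ of the same colour. The image is a counter-model $(s,h')$ with at most $n_E+cN$ cells.

\smallskip
\emph{Step 3: the queries.}
Enumerate the triples $G=(W,\nu,g)$ with $W=\dom g\cup\ran\nu$ and at most $n_E+cN$ cells. Each rule allocates one cell, so only finitely many complete unfoldings can describe $g$. Their quantified variables range over $W$. So, given $\fn{real}(G)$, the truth of the antecedent and of each disjunct in the heap arising from $g$ is expressed by a computable pure formula. One satisfiability test for each $G$ then decides $E$.\qed
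\end{proof}

\section{Proofs of hardness}\label{sec:lower}

We fix a constraint $\varphi$ with $r$ places. We first extract from it a way to write symbols into a list, and then use that to simulate a machine.

\head{Bits and matchings}
A \emph{limit} of $\varphi$ is a structure $M=(D,R)$ that satisfies every universal sentence true in all the structures $(L_s,\varphi^s)$. Each finite substructure of $M$ embeds in some $(L_s,\varphi^s)$. Otherwise the universal sentence forbidding that substructure would hold in $M$.

A \emph{test} is a quantifier-free formula built from $R$ and equality, which may use elements of $D$ as constants. A test can be placed in a $\{\varphi\}$-entailment by writing $\varphi(\,\cdot\,;\bar p)$ for $R$ and free variables for the constants. We need two kinds of test.
\begin{itemize}
\item A \emph{bit} is a test $\theta$ such that, for every finite $F\subseteq D$, each of $\theta$ and $\lnot\theta$ holds of some repetition-free tuple disjoint from $F$.
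\item A \emph{matching} is a test $\mu$ with pairwise disjoint, repetition-free tuples $\bar a_1,\bar b_1,\bar a_2,\bar b_2,\dots$ such that $\mu(\bar a_i,\bar b_j)$ holds exactly when $i=j$.
\end{itemize}
A matching is also a bit, as witnessed by the tuples $(\bar a_i,\bar b_i)$ and $(\bar a_{i+1},\bar b_i)$.

\begin{proposition}\label{prop:ramsey}
If $\varphi$ has infinite index, it has a limit with a matching. If $\varphi$ is not thin, it has a limit with a bit.
\end{proposition}
\begin{proof}
Being twins is first-order definable, so compactness applies. If $\varphi$ has infinite index, we get a limit with infinitely many twin classes. If $\varphi$ is not thin, we get a limit in which every element has infinitely many non-twins. The latter has either infinitely many twin classes or two infinite ones.

Say that a finite set $S$ \emph{separates} $a,a'\notin S$ if some unary test with constants in $S$ holds of exactly one of them. Not being separated by $S$ is an equivalence relation on $D\setminus S$ with finitely many classes. Twins are never separated. We claim:
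\begin{quote}
$(\ast)$ Among any $r+3$ elements that are not all twins of each other, two are separated by a set of fewer than $r$ elements.
\end{quote}
Let $a,a'$ be non-twins among them. Take an $r$-tuple on which exchanging $a$ and $a'$ changes the value of $R$. Take a third element $e$ among the $r+3$ that does not occur in the tuple. The exchange can be made in three steps: replace $a$ by $e$, then $a'$ by $a$, then $e$ by $a'$. Each step replaces all occurrences of an element by one that is currently absent. Some step changes the value of $R$, and the other entries of the tuple then separate the two elements involved. This proves $(\ast)$.

Suppose that $A,A'$ are two infinite twin classes. Apply $(\ast)$ to elements drawn from both. Some finite $S$ then separates an element of $A$ from one of $A'$. The test that does so is constant on $A\setminus S$ and on $A'\setminus S$, with different values. So it is a bit.

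Suppose instead that there are infinitely many twin classes. We choose $a_i,a_i',S_i$ inductively. Let $F$ be the finite set of all elements chosen so far. Some class of elements not separated by $F$ meets infinitely many twin classes. By $(\ast)$, it contains elements $a_i,a_i'$ separated by a set $S_i$ with $|S_i|<r$. These elements lie outside $F$ and are not separated by any $S_j$ with $j<i$.

By the infinite sunflower lemma, we may pass to a subsequence in which the sets $S_i\cup\{a_i,a_i'\}$ have equal size and any two meet in the same set $Z$. After dropping the first term, no $a_i$ or $a_i'$ lies in $Z$. Let $\bar b_i$ enumerate $S_i\setminus Z$. Let $\psi(x,x',\bar y)$ be the test stating that $Z\cup\bar y$ separates $x$ and $x'$.

Then $\psi(a_i,a_i',\bar b_j)$ is true for $i=j$ and false for $i>j$. By Ramsey's theorem we may assume that it is constant for $i<j$. If it is false there, $\psi$ is a matching. Otherwise it holds exactly when $i\le j$. In that case
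\[
\psi(a_{2i},a_{2i}',\bar b_{2j})\land\lnot\psi(a_{2i+1},a_{2i+1}',\bar b_{2j})
\]
holds exactly when $i=j$, which gives a matching.\qed
\end{proof}

\head{Blocks}
Let $\theta$ be a bit of arity $\ell$. By Ramsey's theorem, $D$ contains an infinite sequence of distinct elements on whose increasing $\ell$-tuples $\theta$ is constant. Negating $\theta$ if necessary, we assume that it is false on them.

For $K\ge1$, a \emph{header} is a tuple $(u_0,\dots,u_{K+\ell-1})$ such that $\theta(u_j,\dots,u_{j+\ell-1})$ is false for $0\le j<K$ and true for $j=K$. There are repetition-free headers avoiding any given finite set. To find one, take $K+\ell-1$ fresh terms of the sequence above and append a fresh tuple satisfying $\theta$. Cut the result just after the first $\ell$ consecutive entries that satisfy $\theta$, and keep the last $K+\ell$ entries.

A \emph{block} is a header followed by a \emph{payload} of a fixed length $q$. We choose $K=\ell+q$, so that blocks have length $B=2K$. Let $\fn{start}$ be the test on $B$-tuples stating that the first $K+\ell$ entries form a header.

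\begin{proposition}\label{prop:sync}
In a concatenation of blocks, $\fn{start}$ holds of $B$ consecutive entries exactly when their offset is a multiple of $B$.
\end{proposition}
\begin{proof}
It holds at multiples of $B$ by definition. Consider an offset $tB+j$ with $0<j<B$. If $j\le K$, then $\fn{start}$ requires $\theta$ to be false at offset $tB+K$, where it is true. If $j>K$, it requires $\theta$ to be true at offset $(t+1)B+(j-K)$. There it is false, as $0<j-K<K$.\qed
\end{proof}

The payload has three parts: a \emph{label}, an \emph{out-tag} and an \emph{in-tag}. The label is a pair $(\gamma,e)\in\Gamma\times\{0,1\}$, for a finite alphabet $\Gamma$ specified below. It is written in binary, each digit being an $\ell$-tuple read through $\theta$. We let every string of digits denote some label, so that every $B$-tuple $X$ has a label $(\gamma(X),e(X))$.

Tags carry numbers. A test $\fn{link}(X,Y)$ checks that the out-tag of $X$ and the in-tag of $Y$ carry the same number. We use one of two implementations.
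\begin{itemize}
\item \emph{Unbounded tags}, given a matching: the out-tag with number $i$ is $\bar a_i$, the in-tag with number $i$ is $\bar b_i$, and $\fn{link}$ applies $\mu$.
\item \emph{Binary tags}, given only a bit: numbers are written with a fixed number of digits, and $\fn{link}$ compares them digit by digit.
\end{itemize}

\head{Machines}
Consider a deterministic Turing machine with one tape, infinite to the right. It never moves off the left end, and its initial state is not accepting. Say that it \emph{accepts} $\alpha$ if it reaches an accepting state from some finite tape content that begins with $\alpha$. We pad inputs to length at least $8$ and close them with an end marker.

Every recursively enumerable language is accepted in this sense. Every language in \NEXP\ is accepted in such a way that each member has an accepting run of length $2^{\mathrm{poly}(|\alpha|)}$. The rest of the tape supplies the nondeterministic choices.

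Let $\Gamma$ consist of the tape symbols, the pairs of a state and a tape symbol, and a separator $\#$. A pair is \emph{accepting} if its state is. A configuration is written as a \emph{row}: $\#$ followed by $m-1$ tape cells. When successive rows are concatenated,
\begin{equation}\label{eq:delta}
\gamma_{i+m+1}=\delta(\gamma_i,\gamma_{i+1},\gamma_{i+2})
\end{equation}
for the usual local function $\delta$. It keeps $\#$ in place, and a head that steps onto $\#$ disappears for good.

Let $g_1\dots g_n$ be $\#\alpha$ with the initial state attached to the first letter of $\alpha$, so that $n\ge9$. An \emph{initial row} is $g_1\dots g_n$ followed by tape symbols. If a word starts with an initial row, obeys~\eqref{eq:delta}, and contains an accepting symbol, then the machine accepts $\alpha$.

\head{The reduction}
Put $w=3B$. For a tuple $\bar x=(x_0,\dots,x_w)$, write $X^1,X^2,X^3$ for the three consecutive $B$-tuples in $x_0,\dots,x_{w-1}$. Write $\fn{start}_j(\bar x)$ for $\fn{start}(x_j,\dots,x_{j+B-1})$. We use the same notation for $\bar y$. Let $v_0,\dots,v_{nB}$ and $z$ be free variables.

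The formula $\fn{local}(\bar x)$ is the conjunction of the following conditions.
\begin{itemize}
\item[(L1)] If $x_0=v_0$ or $x_w=z$, then $\fn{start}_0(\bar x)$.
\item[(L2)] If $\fn{start}_0(\bar x)$, then $\fn{start}_B(\bar x)$, and $\lnot\fn{start}_j(\bar x)$ for $0<j<B$.
\item[(L3)] If $\fn{start}_0(\bar x)$ and $e(X^2)=0$, then $\gamma(X^3)$ is a tape symbol when $e(X^3)=0$, and is $\#$ when $e(X^3)=1$.
\item[(L4)] If $x_w=z$, then $e(X^3)=1$ and $\gamma(X^3)$ is accepting.
\end{itemize}
The formula $\fn{global}(\bar x,\bar y)$ states that $\fn{start}_0(\bar x)\land\fn{start}_0(\bar y)$ implies both of the following.
\begin{itemize}
\item[(G1)] If $x_0=v_0$, $e(Y^1)=0$ and $e(Y^2)=1$, then $\fn{link}(X^1,Y^2)$.
\item[(G2)] If $\fn{link}(X^1,Y^2)$, then $\fn{link}(X^2,Y^3)$ and\\ $\gamma(Y^3)=\delta(\gamma(X^1),\gamma(X^2),\gamma(X^3))$.
\end{itemize}
Let $\Pi_\alpha$ state that the $n$ consecutive $B$-tuples in $v_0,\dots,v_{nB-1}$ have the labels $(g_1,0),\dots,(g_n,0)$. Abbreviate $\nxt(x_0,x_1)*\dots*\nxt(x_{w-1},x_w)$ by $\fn{path}(\bar x)$, and likewise for other tuples. Our entailment $E_\alpha$ is
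\begin{align*}
&\Pi_\alpha\land\fn{path}(\bar v)*\lseg(v_{nB},z)*\nxt(z,z)\\
&\to\;\exists\bar x,\bar y.\;\lnot\bigl(\fn{local}(\bar x)\land\fn{local}(\bar y)\land\fn{global}(\bar x,\bar y)\bigr)\land{}\\
&\qquad\lseg(v_0,x_0)*\fn{path}(\bar x)*\lseg(x_w,y_0)*\fn{path}(\bar y)*\lseg(y_w,z)*\nxt(z,z)\;.
\end{align*}
It is an anchored $\{\varphi\}$-entailment.

\begin{proposition}\label{prop:red}
If $E_\alpha$ is invalid, the machine accepts $\alpha$. Conversely, if it accepts $\alpha$ in $T$ steps and tags can carry all numbers up to $(T+n+2)^2$, then $E_\alpha$ is invalid.
\end{proposition}
\begin{proof}
A heap satisfying the antecedent is a list of $\lambda\ge nB\ge3w$ distinct cells leading from $v_0$ to a further cell $z$, which points to itself. A \emph{window} consists of $w$ consecutive cells of this list, followed by the successor of the last one.

The spatial part of the consequent holds exactly when $\bar x,\bar y$ are windows and the $w$ cells of $\bar x$ all precede those of $\bar y$. Since $\lambda\ge3w$, each window belongs to such a pair. So the consequent fails exactly when $\fn{local}$ holds of every window and $\fn{global}$ holds of every such pair.

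\smallskip
Suppose that we have a counter-model. This direction uses nothing about the meaning of the tests. By (L1) and (L2), $\fn{start}_0$ holds of every window whose offset is a multiple of $B$. By (L1) it also holds of the last window. By (L2), applied at the largest multiple of $B$ that is at most $\lambda-w$, the offset $\lambda-w$ of the last window is itself such a multiple. So the list consists of $B$-tuples $Z_1,\dots,Z_N$, with labels $(\gamma_i,e_i)$.

By $\Pi_\alpha$ and (L4), there is a first index $m+1$ with $e_{m+1}=1$, and $m\ge n$. By $\Pi_\alpha$ and (L3), $\gamma_1\dots\gamma_m$ is an initial row and $\gamma_{m+1}=\#$. As $\gamma_N$ is accepting, $N\ge m+2$.

Apply (G1) to the windows that start at $Z_1$ and $Z_m$. This gives $\fn{link}(Z_1,Z_{m+1})$. Then apply (G2) to the windows that start at $Z_i$ and $Z_{i+m-1}$, for $i=1,\dots,N-m-1$ in turn. Their cells are disjoint, because $m-1\ge3$. Each application gives $\fn{link}(Z_{i+1},Z_{i+m+1})$ and equation~\eqref{eq:delta}. Hence the machine accepts $\alpha$.

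\smallskip
Conversely, write an accepting run of $T$ steps in rows of width $m=T+n+1$. Let $\gamma_1\dots\gamma_N$ be their concatenation up to the first accepting symbol, so that $m<N\le m(T+1)$. In the limit $M$, form blocks $Z_1,\dots,Z_N$. The block $Z_i$ has label $(\gamma_i,e_i)$, with $e_i=0$ exactly when $i\le m$. Its out-tag has number $i+m$ and its in-tag has number $i$.

All entries of all blocks can be chosen distinct: pick the tags first, and then the other digits and the headers afresh. Take one more element for $z$. These elements and the constants of the tests form a finite substructure of $M$. Embed it in some $(L_s,\varphi^s)$, link the entries into a list, and give the free variables the corresponding values.

By Proposition~\ref{prop:sync}, $\fn{start}$ holds exactly at the beginnings of blocks. Also, $\fn{link}(Z_i,Z_j)$ holds exactly when $j=i+m$. It follows that $\Pi_\alpha$, (L1)--(L4), (G1) and (G2) all hold. So we have a counter-model.\qed
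\end{proof}

\begin{proof}[of the remaining parts of Theorems~\ref{thm:dec}--\ref{thm:ind}]
Suppose that $\varphi\in\Phi$ has infinite index. Use unbounded tags, which Proposition~\ref{prop:ramsey} provides, and a machine for the halting problem. By Proposition~\ref{prop:red}, $E_\alpha$ is invalid exactly when $\alpha$ is accepted. This proves hardness in case~3 of Theorem~\ref{thm:tri}, even with a consequent that does not depend on $\alpha$. It also shows that finite index is necessary in Theorem~\ref{thm:dec}. The other conditions in Theorems~\ref{thm:dec} and~\ref{thm:ind} are necessary because they concern special cases of the problem.

To see that finite index is necessary in Theorem~\ref{thm:ind}, define non-empty segments by
\begin{align*}
\lseg^+(x,y)&\Leftarrow x\ne y\land x\mapsto y\;,\\
\lseg^+(x,y)&\Leftarrow\exists u.\;x\ne y\land x\mapsto u*\lseg^+(u,y)\;.
\end{align*}
Use $\lseg^+$ in the antecedent of $E_\alpha$. The counter-model built above survives, since $N>n$. In the consequent, split each segment into an equality or an $\lseg^+$ atom, and pass to disjunctive normal form. Every disjunct is established. The only bound variables that are not addresses in a $\fn{path}$ are $x_w$ and $y_w$. Each of them either starts an $\lseg^+$ atom or equals one of the addresses $y_0$ and $z$.

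Suppose next that $\varphi\in\Phi$ is not thin. Use a machine for a \NEXP-complete language, and binary tags with enough digits for Proposition~\ref{prop:red}. Polynomially many digits suffice. Then $q$, $B$ and $E_\alpha$ have polynomial size, and $E_\alpha$ is computable in polynomial time. This proves hardness in case~2 of Theorem~\ref{thm:tri}.

Hardness in case~1 needs only equality, and is essentially known~\cite{AGHKO}. Take a quantified Boolean formula $\forall\bar\xi\,\exists\zeta_1\dots\zeta_l.\,F$. Let the antecedent state that $t_1,f_1,\dots,t_l,f_l$ are distinct, with spatial part $\nxt(t_1,f_1)*\dots*\nxt(t_l,f_l)$. Let the consequent be
\[
\exists\bar y.\;F'\land\lseg(t_1,y_1)*\lseg(y_1,f_1)*\dots*\lseg(t_l,y_l)*\lseg(y_l,f_l)\;.
\]
Here $F'$ arises from $F$ by replacing each $\xi_i$ by an equality between two fresh free variables, and each $\zeta_j$ by $y_j=t_j$. The spatial part holds exactly when each $y_j$ is $t_j$ or $f_j$. So the entailment is valid exactly when the Boolean formula is true.\qed
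\end{proof}

\section{Conclusion}\label{sec:con}

Whether existential quantifiers can be added to separation logic modulo a decidable theory depends on one property of the constraints on the quantified locations: whether they have boundedly many twin classes. If they do, anchored entailments reduce to finitely many calls to the usual theory solver, for list segments and for bounded-treewidth inductive predicates alike. If they do not, validity is not even recursively enumerable, already for a single list.

For anchored list entailments modulo theories in \NP, with finitely many constraints, the complexity classification is complete. For inductive predicates we have determined the decidability boundary but not the exact complexity. The procedure has not been implemented.

\end{document}
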